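\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\mc}{\mathcal}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ex}{\mathrm{ex}}

\title{The variance of sums of two squares in short intervals of $\FF_q[T]$ when the degree is large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorodetsky and Rodgers evaluated the variance of the number of sums of two squares in a short interval of polynomials of degree $n$, with $n$ fixed and $q\to\infty$ through powers of one prime. How large does $q$ have to be? We show that $q\ge(\log n)^C$ suffices for intervals of size up to $q^{\delta n}$, for any $\delta<1$, once the characteristic exceeds a constant depending on $\delta$. Over a fixed field of such characteristic we obtain the analogue of their conjecture for the integers, including its arithmetic constant, for most degrees and interval lengths and up to an error $\exp(-q^c)$. The proofs rest on a vanishing theorem for \'etale cohomology.
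\end{abstract}

\section{Introduction}
\subsection{Background over the integers}
By a theorem of Landau, the sums of two squares near $X$ have density about $K/\sqrt{\log X}$, where $K$ is the Landau--Ramanujan constant. Gorodetsky and Rodgers \cite{GR} conjectured that their count in a random interval of length $H=X^\delta$, suitably centred, has variance asymptotic to $K\,G(1-\delta)H/\sqrt{\log X}$. Here $G$ is a positive function built from $z$-measures. Their evidence was a theorem about polynomials, which we improve.

\subsection{The polynomial setting}
Let $q$ be a power of an odd prime $p$, and let $\chi_2$ be the quadratic character modulo $T$. For monic $f\in\FF_q[T]$, put $b(f)=1$ if $f$ has the form $A^2+TB^2$, and $b(f)=0$ otherwise. By \cite{BSW}, $b(f)=1$ exactly when every prime $P$ with $\chi_2(P)=-1$ divides $f$ to an even power. With $|P|=q^{\deg P}$, the analogue of $K$ is
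\[
K_q=(1-q^{-1})^{-1/2}\prod_{\chi_2(P)=-1}(1-|P|^{-2})^{-1/2}.
\]
For $f$ uniform among the monic polynomials of degree $n$, set
\[
V(n,h)=q^{-h-1}\operatorname{Var}\Big(\sum_{\deg g\le h}b(f+g)\Big),\qquad N=n-h-1,
\]
\[
T(n;N)=\int_{U(N-1)\times U(N)}\Big|[u^n]\sqrt{\det(1-u\Theta_1)\det(1-u\Theta_2)}\Big|^2\,d\Theta_1\,d\Theta_2 .
\]
In \cite{GR} this integral is expressed through $z$-measures, and it is shown that
\begin{equation}\label{Tlim}
\sqrt{\pi n}\,T(n;N)\to G(s)\qquad(n\to\infty,\ N/n\to s\in(0,1]).
\end{equation}
The main theorem there states that $V(n,h)\to T(n;N)$ as $q\to\infty$ with $p,n,h$ fixed, provided $N\ge6$ and $N(N-1)\ge n$. Our first result allows $n$ to be far larger than $q$.

\begin{thm}\label{main}
Fix $\delta\in(0,1)$. There are $c,p_0,n_0>0$, depending only on $\delta$, such that
\[
V(n,h)=T(n;N)+O_\delta(q^{-c}n^{-1/2})
\]
whenever $p\ge p_0$, $n\ge n_0$, $0\le h\le\delta n$ and $q\ge(\log n)^{1/c}$.
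\end{thm}

Over a fixed field the arithmetic constant becomes visible.

\begin{thm}\label{fixed}
Fix $\delta\in(0,1)$. There are $c,p_0>0$, depending only on $\delta$, such that for every fixed $q$ of characteristic $p\ge p_0$,
\[
\limsup_{X\to\infty}\frac1{X^2}\sum_{n\le X}\ \sum_{0\le h\le\delta n}\Big|\sqrt{\pi n}\,V(n,h)-K_q\,G(1-h/n)\Big|\ll_\delta\exp(-q^c).
\]
\end{thm}

The error is much smaller than $K_q-1\asymp1/q$. We also remove the restriction to a fixed characteristic from the original theorem, as anticipated in \cite[Remark 1]{GR}. This is much easier.

\begin{thm}\label{allp}
If $h\ge0$, $N\ge6$ and $N(N-1)\ge n$, then $V(n,h)=T(n;N)+O_n(q^{-1/2})$ for all odd $q$.
\end{thm}

\begin{remark}
One expects $\sqrt{\pi n}\,V(n,h)\to K_qG(1-\delta)$ for every fixed odd $q$ as $h/n\to\delta$. We do not prove this. The condition $p\ge p_0$ comes from losses of size $n/p$ in Theorem \ref{van}. The averaging and the error in Theorem \ref{fixed} come from polynomials with a large smooth divisor, for which our Betti number bounds are too weak.
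\end{remark}

\begin{remark}
The proof in \cite{GR} uses the equidistribution theorems of Katz \cite{Ka13} and Sawin \cite{S1}. Such arguments save a single factor $q^{1/2}$, whereas we need to save $q^{cn}$. Sawin \cite{S2} proposed reaching fixed $q$ in this family through a vanishing hypothesis for irreducible representations, and proved cases of it using \cite{S3}. Sections \ref{equi} and \ref{sums} follow that proposal and are related to his model \cite{S4}. Varieties like ours were studied by Hast and Matei \cite{HM}. For quadratic characters, fixed $q$ was reached through homological stability in \cite{BDPW,MPPR,Wa}. The idea of comparing an algebra with its degree zero homology, used in Section \ref{compare}, comes from \cite{MPPR}.
\end{remark}

\section{Short interval characters}
\subsection{Outline of the proof}
We write the variance as an average over characters. Section \ref{geom} gives cancellation for products of Schur functions of the Frobenius matrices, and Section \ref{equi} turns this into equidistribution with a power saving. In Section \ref{sums} we discard polynomials with a large smooth divisor and evaluate what remains. The letters $c,C$ denote positive constants that may change from line to line.

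\subsection{The variance as a character average}
For monic $f$ put $\tilde f=f/T^{\deg f}$. A character of \emph{level} $N$ is a character of $1+T^{-1}\FF_q[[T^{-1}]]$ modulo $T^{-N-1}$, and we write $\chi(f)$ for $\chi(\tilde f)$. It is primitive if it is nontrivial on $1+\FF_qT^{-N}$. Let $\EE_N$ be the average over primitive characters. By Weil's theorem, for such $\chi$,
\[
L(u,\chi)=\det(1-\sqrt q\,u\Theta_1),\qquad L(u,\chi\chi_2)=\det(1-\sqrt q\,u\Theta_2),
\]
with $\Theta_1\in U(N-1)$ and $\Theta_2\in U(N)$. For $\nu=(j,i)$ with $j\ge1$ and $i\in\{1,2\}$, put
\[
t_\nu=\operatorname{tr}\Theta_i^j=-q^{-j/2}\sum_{\deg f=j}\Lambda(f)\chi(f)\chi_2^{i-1}(f).
\]
The sum defines $t_\nu$ for any completely multiplicative $\chi$. Comparing Euler factors gives
\[
B(u):=\sum_f b(f)\chi(f)(u/\sqrt q)^{\deg f}=E(u)A(u),\qquad A(u)=\exp\Big(-\sum_\nu\frac{t_\nu u^j}{2j}\Big),
\]
\[
E(u)=(1-u/\sqrt q)^{-1/2}\prod_{\chi_2(P)=-1}\big(1-\chi(P)^2u^{2\deg P}/|P|\big)^{-1/2}.
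\]
We denote coefficients by subscripts, as in $B_n$. Orthogonality gives
\begin{equation}\label{var}
V(n,h)=\sum_{N'=1}^N(1-q^{-1})\,q^{N'-N}\,\EE_{N'}|B_n|^2 .
\end{equation}
As $\chi^2$ is primitive, the $j$th coefficient of $\log E$ is $O(Nq^{-j/4})$. Hence
\begin{equation}\label{triv}
|E_j|\le C^Nq^{-j/10},\qquad |A_j|,|B_j|\le C^{N+j}.
\end{equation}

Let $\Delta=\det\Theta_2/\det\Theta_1$ and $\gamma_a=\EE_N\Delta^a$. Fix a nontrivial additive character $\psi$ and write $\chi(1+yT^{-N})=\psi(x_\chi y)$. Summing over the constant term of $f$ in $\sum_{\deg f=N}\chi\chi_2(f)$ shows that $\Delta$ is a constant times $\chi_2(x_\chi)$. Therefore
\begin{equation}\label{det}
1_{\chi\text{ primitive}}\,\Delta^a=\sum_{y\in\FF_q}\varpi(y)\,\overline{\chi(1+yT^{-N})},
\end{equation}
where $|\varpi|\le1$, $\varpi(0)=(1-q^{-1})\gamma_a$, and $\varpi$ is proportional to $\chi_2^a$ on $\FF_q^\times$.

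\subsection{Two random models}
A \emph{bipartition} $\lambda$ is a pair of partitions. Let $|\lambda|$ be its total size and $\ell(\lambda)$ its total number of rows. It is \emph{$k$-hooked} if both Durfee squares have side at most $k$. The Schur function $s_\lambda$ and the power sum monomial $t_\lambda$ are polynomials in the $t_\nu$.

Let $\EE_G$ be the expectation when the $t_\nu$ are independent complex Gaussians with $\EE_G|t_\nu|^2=j$. The $s_\lambda$ are then orthonormal, and the $t_\rho$ are orthogonal, with squared norms denoted $z_\rho$. Define $H_{\alpha,\beta}(t,\bar t)$ by
\[
\mathsf H(\xi,\zeta)=\exp\sum_\nu\frac{t_\nu\xi_\nu+\bar t_\nu\zeta_\nu-\xi_\nu\zeta_\nu}{j}=\sum_{\alpha,\beta}H_{\alpha,\beta}\,s_\alpha(\xi)s_\beta(\zeta).
\]
These polynomials are orthonormal for $\EE_G$, and
\begin{equation}\label{koike}
H_{\alpha,\beta}=\sum_\tau(-1)^{|\tau|}s_{\alpha/\tau}\bar s_{\beta/\tau'} .
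\end{equation}
By Koike \cite{Ko}, the irreducible character of $U(N-1)\times U(N)$ whose highest weight has positive part $\alpha$ and negative part $\beta$ is $H_{\alpha,\beta}$.

Let $\EE_X$ be the expectation when $\chi$ is replaced by a random completely multiplicative $X$, with $X(T)=1$ and the other $X(P)$ independent and uniform on the circle. Averaging $\chi(f)\bar\chi(g)$ over all characters of level $N$ agrees with $\EE_X$ when $\deg f,\deg g\le N$. A bar on a power series conjugates its coefficients.

\begin{lem}\label{euler}
Let $q$ be large, $|u|,|v|\le q^{1/10}$ and $|\xi_\nu|,|\zeta_\nu|\le2q^{j/10}$, with finitely many nonzero. Then
\[
\EE_X[E(u)\bar E(v)\mathsf H(\xi,\zeta)]\ll1,\qquad \EE_X[X(f)\bar X(g)\mathsf H(\xi,\zeta)]\ll2^{\deg fg}.
\]
\end{lem}
\begin{proof}
Apart from $\exp(-\sum\xi_\nu\zeta_\nu/j)$, both are Euler products. At a prime $P\nmid Tfg$ of degree $j$ the factor is
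\[
1+|P|^{-1}(\xi_{j,1}+\chi_2(P)\xi_{j,2})(\zeta_{j,1}+\chi_2(P)\zeta_{j,2})+O(|P|^{-6/5}).
\]
Over all primes of degree $j$ the middle terms sum to $\sum_i\xi_{j,i}\zeta_{j,i}/j+O(q^{-3j/10})$. The remaining factors have modulus at most $1+O(q^{-2/5})$.
\end{proof}

For $k$-hooked $\alpha$, the corresponding character of a product of two symmetric groups has degree at most $(2k)^{|\alpha|}$. So if a series is bounded by $1$ for $|\xi_\nu|,|\zeta_\nu|\le q^{j/10}$ and $\alpha,\beta$ are $k$-hooked, Cauchy's estimate bounds its coefficient of $s_\alpha(\xi)s_\beta(\zeta)$ by
\begin{equation}\label{decay}
(Ckq^{-1/10})^{|\alpha|+|\beta|}.
\end{equation}

\section{A vanishing theorem}\label{geom}
\subsection{Statement}
We work over $\overline{\FF}_q$ with $\ell$-adic sheaves and derived functors. We identify the coefficient field with $\mathbb C$, omit Tate twists, and write $x$ for $T$. Let $X_n=\Sym^n\Aff^1$ be the space of monic polynomials of degree $n$, and $P_n$ the space of polynomials of degree less than $n$.

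Take vector spaces $U_1,U_2$ of large dimension and put $U=U_1\oplus U_2$. Let $\mc V=U_1\oplus(U_2\otimes\mc L_{\chi_2})$ on $\Aff^1$, with the Kummer sheaf extended by zero. Let $\mc S_n$ be the sign part of the direct image of $\mc V^{\boxtimes n}$ on $X_n$. Under $GL(U_1)\times GL(U_2)$ it decomposes as $\bigoplus_\lambda\mathbb S_\lambda(U_1,U_2)\otimes\mc S_\lambda$. Each $\mc S_\lambda[n]$ is perverse, and its trace function satisfies
\begin{equation}\label{trace}
s_\lambda=(-q^{-1/2})^{|\lambda|}\sum_{\deg f=|\lambda|}\mc S_\lambda(f)\chi(f).
\end{equation}
Call $\lambda$ \emph{constant} if $\lambda=(1^a,\varnothing)$ with $a\ge0$. For other $\lambda$, the K\"unneth formula gives $R\Gamma_c(\mc S_\lambda)=0$. Let $U',\mc V',\mc S'_n$ be second copies of these objects.

\begin{thm}\label{van}
Let $p\ge7$, and let $\lambda,\mu$ be bipartitions, not both constant. Let $g_1,g_2$ be monic with $|\lambda|+\deg g_1=|\mu|+\deg g_2=n$. Suppose $g_1g_2$ has $d$ distinct roots, and put $\Xi=d+1+n/p$. Let $\ell(\lambda)<s\le n$ with $p\nmid s$, and
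\[
Z=\{(f_1,f_2)\in X_{|\lambda|}\times X_{|\mu|}:\deg(g_2f_2-g_1f_1)=n-s\}.
\]
Let $\mathrm{lc}$ be the leading coefficient of this difference, and let $\kappa^2=1$. Then, with absolute constants,
\[
H^i_c\big(Z,(\mc S_\lambda\boxtimes\mc S_\mu)\otimes\mc L_\kappa(\mathrm{lc})\big)=0\qquad\text{for }i>|\lambda|+|\mu|-c(s-\ell(\lambda))+C\Xi .
\]
\end{thm}

We use freely the standard facts on perverse sheaves \cite{BBD}, nearby cycles \cite{Il} and the Fourier transform \cite{La}.

\subsection{Passing to the cotangent bundle}
Let $\mc K$ be a complex on $X_n\times X_n$, possibly depending on a parameter $\sigma\in\Aff^1$. For $r\in P_n$ and $\varepsilon\ne0$ put $\tilde{\mc K}(f,r,\varepsilon)=\mc K(f,f+\varepsilon r)$. Verdier's specialization $\Sp\mc K$ is the complex of nearby cycles of $\tilde{\mc K}$ at $\varepsilon=0$. It is monodromic in $r$, and its restriction to $r=0$ is the restriction of $\mc K$ to the diagonal \cite{Ve}.

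Let $\Phi(\mc K)$ be the Fourier transform of $\Sp\mc K$ on
\[
Y_n=T^*X_n=\{(f,\omega):\omega\in\overline{\FF}_q[x]/f\},
\]
for the pairing $\sum\operatorname{Res}(r\omega\,dx/f)$. This is an analogue of the functor $\mu hom$ of \cite{KS}. It preserves perversity, and commutes with external products, \'etale maps and smooth changes of parameter.

Inertia at $\varepsilon=0$ acts tamely. Indeed $\tilde{\mc K}$ is invariant under $(r,\varepsilon)\mapsto(r/\tau,\tau\varepsilon)$, so the finite quotient through which wild inertia acts is stable under all dilations. But every nontrivial Artin--Schreier character has infinitely many dilates.

\begin{lem}\label{braden}
Suppose $\mc K$ is equivariant for multiplying $\sigma$ and all roots by $\tau^2$, $\tau\in\Gm$. Let $0\le h<n$, and let $\pr$ be the coefficient of $x^h$ in $r$ or in $f_2-f_1$. Then, naturally in $\mc K$,
\[
\pr_!(\Sp\mc K|_{\deg r\le h})\cong\pr_!(\mc K|_{\deg(f_2-f_1)\le h}).
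\]
\end{lem}
\begin{proof}
Let $\mc T=(\pr,\varepsilon)_!(\tilde{\mc K}|_{\deg r\le h})$. Its nearby cycles are the specialization at $0$ of the right side. The right side is monodromic, so equals its specialization. This gives a natural map from left to right. By tameness it suffices to check that, for every Kummer sheaf $\mc L$ in $\varepsilon$, the map
\[
(\pr,\varepsilon)_!\big(j_*(\tilde{\mc K}\otimes\mc L)|_{\deg r\le h}\big)\to j_*(\mc T\otimes\mc L)
\]
is an isomorphism, where $j$ is the inclusion of $\varepsilon\ne0$. The cone lives on $\varepsilon=0$, so it is enough that both sides have zero $!$-direct image along $\varepsilon$.

Extend the dilation action by giving $\varepsilon$ weight $n-h$ and the coefficient of $x^i$ in $r$ weight $h-i$. A power of this action makes both complexes equivariant. The attracting locus is $\deg r\le h$, and the repelling locus lies in $\varepsilon=0$. Braden's theorem \cite{Br}, \cite[Theorem B]{Ri} identifies the $!$-direct image of the restriction to the attracting locus with the $*$-direct image of the $!$-restriction to the repelling locus. The latter vanishes on a complex of the form $j_*(\cdot)$. This applies to both sides.
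\end{proof}

Let $g_{i,\sigma}$ be $g_i$ with its roots multiplied by $\sigma$. Let $g_\sigma=\prod(x-\sigma z)$, over the distinct roots $z$ of $g_1g_2$. For every $m$, let $\mc K_m$ be the direct image of
\[
\mc S_{m-\deg g_1}\boxtimes\mc S'_{m-\deg g_2}\boxtimes j_!(\mathbb C\oplus\mc L_{\chi_2})\quad\text{under}\quad(f_1,f_2,\sigma)\mapsto(g_{1,\sigma}f_1,g_{2,\sigma}f_2,\sigma),
\]
shifted to be perverse, where $j$ is now the inclusion of $\sigma\ne0$. Put $\mc M_m=\Phi(\mc K_m)$.

Let $t_0(\omega)$ be minus the coefficient of $x^{s-1}$. Say that a complex $\mc W$ on $Y_n\times\Aff^1$ \emph{saves} $D$ if the $(\lambda,\mu)$-part of
\[
H^i_c\big(X_n\times\Aff^1\times(P_s\setminus0),\ \mc W\otimes\mc L_\psi(t_0)\big)
\]
vanishes for $i>2s-n-D$.

\begin{prop}\label{saves}
The complex $\mc M_n$ saves $c(s-\ell(\lambda))-C\Xi$.
\end{prop}

\begin{proof}[Deduction of Theorem \ref{van}]
The locus $\omega=0$ contributes a shift of $R\Gamma_c(\Sp\mc K_n)=R\Gamma_c(\mc K_n)$, whose $(\lambda,\mu)$-part is zero. Integrating over all $\omega\in P_s$ forces $r$ to be monic of degree $n-s$, with a shift $[n-2s]$. By Lemma \ref{braden}, the $(\lambda,\mu)$-part of $\mc K_n$, on the locus where $g_{2,\sigma}f_2-g_{1,\sigma}f_1$ is monic of degree $n-s$, has $H^i_c=0$ for $i>-c(s-\ell(\lambda))+C\Xi$. After a dilation, the part $\sigma\neq0$ of this locus is the finite cover $\sigma^{-s}=\mathrm{lc}$ of $Z$. The cohomology in the theorem is therefore a direct summand, up to the shift by $|\lambda|+|\mu|+1$.
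\end{proof}

The rest of the section proves Proposition \ref{saves}. All polynomials $f$ below have degree at most $n$.

\subsection{Changes of coordinate}
For a root $z$ of $f$ at a point $(f,\omega)$, let $m_z$ be its multiplicity and $e_z=\min(\operatorname{ord}_z\omega,m_z)$. The \emph{excess} of the point is $\ex=\sum_z(e_z-1)$. A root is \emph{special} if it is a root of $xg_\sigma$. It is \emph{ordinary} if it is not special, $m_z<p$ and $e_z\le1$. Sheaves without the parameter $\sigma$ are considered only over $f(0)\ne0$, and for them $g_\sigma=1$.

Consider $\varphi=x(1+xg_\sigma\theta)^2$, for a polynomial $\theta$ of large bounded degree, such that $\varphi$ is \'etale and injective on the roots of $xg_\sigma f$. It moves the roots of $f$ and transports the form $\omega\,dx$. The space of all $(\theta,\sigma,f,\omega)$ thus has two smooth maps to $Y_m\times\Aff^1$, giving the original and the transported point. Call a perverse sheaf \emph{natural} if its two pullbacks are isomorphic. Since $\varphi/x$ is a square and $\varphi$ fixes the special points, $\mc M_m$ is natural.

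\begin{lem}\label{natural}
Let $\mc W$ be a natural perverse sheaf on $Y_m$ or $Y_m\times\Aff^1$.
\begin{enumerate}
\item[(i)] Its subquotients are natural.
\item[(ii)] Its stalk at any point lies in degrees at most $-m+\ex+O(\Xi)$.
\item[(iii)] At $(f,\omega)$ put $v_z=\lfloor m_z/p\rfloor+2+\operatorname{ord}_z(x^2g_\sigma)$. If $\prod(x-z)^{e_z+v_z}$ divides $F$, then $\mc W$ is constant on the line $\tau\mapsto(f,\omega+\tau F')$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The first map has geometrically connected fibres, so pullbacks under it are closed under subquotients \cite[4.2.6]{BBD}. The second pullback of a subquotient is thus the first pullback of some sheaf, which we identify by setting $\theta=0$.

(ii) The support of a cohomology sheaf contains all transports of each of its points. Nonspecial roots move independently. We can also fix all roots and take $\varphi=x+\epsilon(x)$, with arbitrary jets of $\epsilon$ subject to $\operatorname{ord}_z\epsilon\ge a_z:=\max(1,\operatorname{ord}_z(x^2g_\sigma))$. To first order $\omega$ changes by $(\epsilon\omega)'$. At $z$ these changes span at least $m_z-e_z-a_z+1-\lfloor m_z/p\rfloor$ dimensions. So the support has dimension at least $m-\ex-O(\Xi)$, and perversity gives the claim.

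(iii) Work at a root with $e_z<m_z$, and take $\operatorname{ord}_z\epsilon\ge v_z$. As $pv_z>m_z$, pullback by $\varphi$ changes $\omega$ modulo $(x-z)^{m_z}$ by the derivative of $\sum_{1\le i<p}\omega^{(i-1)}\epsilon^i/i!$. As $v_z\ge2$, this sum is a triangular isomorphism from jets of order at least $v_z$ to jets of order at least $e_z+v_z$. So the line lifts to an algebraic family of maps $\varphi$.
\end{proof}

\subsection{An explicit model}
Filter the algebra $\Sym(U\otimes U')=\bigoplus_\tau\mathbb S_\tau U\otimes\mathbb S_\tau U'$ by letting $\mathrm{Fil}_e$ consist of the partitions $\tau$ with at most $e$ rows. Let $\mathsf R=\bigoplus_e\mathsf R_e$ be the associated graded algebra. Write $\mathsf R_{e,m}$ for the part with $|\tau|=m$.

\begin{lem}\label{koszul}
The algebra $\mathsf R$ is Koszul for the grading by $e$.
\end{lem}
\begin{proof}
By classical invariant theory, $\mathrm{Fil}_e$ is the space of $GL_e$-coinvariants of
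\[
W=\Sym(\mathbb C^e\otimes U)\otimes\Sym((\mathbb C^e)^\vee\otimes U').
\]
The zero weight space is $W_0=\mathrm{Fil}_1^{\otimes e}$. The kernel of $W_0\to\mathrm{Fil}_e$ is the sum of the spaces $W_0\cap\mathsf f_iW$, where the $\mathsf f_i$ are the simple lowering operators. These spaces are the quadratic relations in positions $i,i+1$. Each is spanned by a subset of the canonical basis \cite{Kas}, so they generate a distributive lattice. By Backelin's criterion $\bigoplus_e\mathrm{Fil}_e$ is Koszul. Its quotient $\mathsf R$ by the regular element $1\in\mathrm{Fil}_1$ is then Koszul too. For both facts see \cite[Ch.~2]{PP}.
\end{proof}

Over $\Gm$ we may replace $U,U'$ by the local systems $\mc V,\mc V'$. Let $\mc F_l$ be the sheaf on pairs $(f,w)\in\Sym^m\Gm\times\Sym^l\Gm$ with stalks $\bigotimes_z\mathsf R^\vee_{\operatorname{ord}_zw,\,m_z}$, whose generization maps are dual to multiplication. Its support is finite over $\Sym^l\Gm$, so we also regard it as a sheaf there.

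By Lemma \ref{koszul}, the minimal free commutative dg resolution of $\mathsf R$ has its generators of grade $e$ in homological degree $e-1$. We take it to be $GL(U)\times GL(U')$-equivariant. Dualizing it resolves $\mc F_l$. The term in degree $j$ is a sum of summands of direct images of external products of constant or Kummer sheaves, under finite maps
\begin{equation}\label{cells}
\Gm^{l-j}\ni(z_i)\mapsto\Big(\prod(x-z_i)^{m_i},\prod(x-z_i)^{l_i}\Big),\qquad l_i\ge1,\quad\sum l_i=l .
\end{equation}
Hence $\mc F_l[l]$ is perverse. Its Verdier dual $\mc A_l$ is an iterated extension of such summands shifted by $[l-j]$.

The ordinary sheaf $\mc N=\mc Hom(\mc S_m\otimes\mc S'_m,\mathbb C)$ has stalks $\bigotimes_z\Sym^{m_z}(\mc V_z\otimes\mc V'_z)^\vee$. Let $\mc Q_m$ be the quotient of its pullback to $Y_m$ obtained by restricting the factor at $z$ to $\mathrm{Fil}_{e_z}$. It is supported where all $e_z\ge1$. Filter it by the total number of rows. The graded pieces are the direct images of $\mc F_l$ from $\{(f,w,\omega):w\mid f,\ w\mid\omega\}$, a vector bundle of rank $m-l$ over the pairs $(f,w)$. So $\mc Q_m[m]$ is perverse. Let $\mc B_m$ be its Verdier dual, which is natural.

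In the next two lemmas we keep only the $GL(U_1)\times GL(U_2)$-constituents with at most $\ell$ rows in total, and $O\subset\Gm$ is any nonempty open set.

\begin{lem}\label{arcs}
For every linear form $\xi$ on $P_{l+1}$, the complex $R\Gamma_c(\Sym^lO,\mc A_l\otimes\mc L_\psi(\xi))$ lies in degrees at most $l+1-(l-\ell)/5$.
\end{lem}
\begin{proof}
Let $r$ be the rank of $\xi(w_1w_2)$ on $P_{\lfloor l/2\rfloor+1}\times P_{\lceil l/2\rceil+1}$. It suffices to prove the two bounds $l+1-r/2$ and $\ell+2r$.

\emph{First bound.} In a piece \eqref{cells}, at least $l-2j$ variables have $l_i=1$. Fix the others. Split the former into nearly equal groups of sizes $a,a'$, and push forward to perverse sheaves on $X_a$ and $X_{a'}$. The phase is affine in each factor. Its bilinear part is a restriction of the form above to subspaces of total codimension at most $2j+2$, so has rank $r'\ge r-2j-2$.

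Integrate out the $a+a'-2r'$ coordinates absent from the bilinear part. The Fourier transform is $t$-exact, and a tensor product of two perverse sheaves has $H^i_c=0$ for $i>0$. So we get degrees at most $a+a'-r'$. Restoring the fixed variables gives $l-j-\max(0,r-2j-2)\le l+1-r/2$.

\emph{Second bound.} Let $\mc L$ be a rank one local system on $O$, and $\mc L^{(l)}$ its symmetric power. We claim that
\begin{equation}\label{mult}
R\Gamma_c(\Sym^lO,\mc A_l\otimes\mc L^{(l)})\text{ lies in degrees at most }\ell .
\end{equation}
For $0<i\le l$, the dual of $H^i_c$ is $H^{l-i}$ of the direct image of $\mc F_l\otimes\mc L^{(l)\vee}$ on $\Sym^l\mathbb P^1=\mathbb P^l$. Fix $z\in O$. By Artin vanishing, this group injects into the cohomology of the linear subspace $(x-z)^i\mid w$. By the K\"unneth formula every stalk there has a tensor factor $\mathsf R_e^\vee$ with $e\ge i$. The other factors are duals of polynomial representations, so all constituents have at least $i$ rows. This proves \eqref{mult}.

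By Sylvester's apolarity theorem, $\xi$ kills the multiples of a binary form of degree $r$. Stratify by the part of $w$ supported at the finite zeros of this form. That part contributes a stalk in degrees at most $0$, so we may assume $O$ avoids these zeros. Then $\xi(w)$ factors through the multiplicative map $\pi\colon\Sym^lO\to J$ to a generalized Jacobian of dimension at most $r$. It remains to see that $\pi_!\mc A_l$ lies in degrees at most $\ell$.

By \eqref{mult}, its twist by any character sheaf of $J$ has $R\Gamma_c$ in these degrees. This implies the same bound for the complex itself. Indeed, characters of subgroups extend, so a composition series reduces us to $J=\mathbb G_a$ or $\Gm$. Consider the top cohomology sheaf. If it is not punctual, Fourier inversion of trace functions gives a twist with nonzero $H^1_c$ or $H^2_c$, and these survive in the spectral sequence. If it is punctual, its $H^0_c$ survives for all but finitely many twists.
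\end{proof}

\begin{lem}\label{model}
Let $\ell<s$, let $t$ be a linear form on $P_s$, and let $D\neq0$ be a polynomial. Suppose $t(F')\ne0$ for every monic $F$ of degree $s$ divisible by $D$. Then
\[
R\Gamma_c\big(\Sym^mO\times(P_s\setminus0),\ \mc B_m\otimes\mc L_\psi(t)\big)
\]
lies in degrees at most $2s-m-(s-\ell)/10+\deg D+1$.
\end{lem}
\begin{proof}
The graded pieces are, for $l<s$,
\[
R\Gamma_c\big(\Sym^lO\times(P_{s-l}\setminus0),\ \mc A_l(w)\otimes\mc L_\psi(t(ww'))\big)[m-l].
\]
Perversity gives the bound $2s-m$, on which we must improve. If $l>(s+\ell)/2$, apply Lemma \ref{arcs} for each $w'$.

Otherwise add the point $w'=0$, whose contribution improves on this bound by $2(s-l)-1$. Integration over $w'\in P_{s-l}$ restricts $w$ to the affine subspace $t(wP_{s-l})=0$. This improves the bound by its codimension $r$, and we are done if the subspace is empty or $r=s-l$.

In the remaining case $t$ is the residue pairing with a fraction whose denominator divides some $w$. Let $w_0$ be its reduced denominator. Then $r=\min(\deg w_0,s-l)=\deg w_0$, and $t$ kills all multiples of $w_0$. So no monic $F$ of degree $s$ is divisible by $w_0^2D$, which means $2r>s-\deg D$.
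\end{proof}

\subsection{Roots of small multiplicity}
Put $\Phi_m=\Phi(\mc S_m\boxtimes\mc S'_m[2m])$. Multiplication of coprime polynomials induces \'etale maps from open subsets of $Y_m\times Y_{m'}$ to $Y_{m+m'}$. The families $\Phi$ and $\mc B$ \emph{factorize}: their pullbacks under these maps are the external products, associatively. The \emph{tame locus} is the open set where all $m_z<p$.

\begin{lem}\label{local}
On the tame locus there is a map $\Phi\to\mc B$ compatible with factorization. It is an isomorphism where all $e_z\le1$, and its cokernel is supported where $\ex\ge2$.
\end{lem}
\begin{proof}
Let $\mc D[m]$ be the Verdier dual of $\Phi_m$. Restriction of the specialization to $r=0$ gives, after Fourier transform and duality, a map from the pullback of $\mc N$ to $\mc H^0\mc D$. It is compatible with factorization. To compute it on stalks we may drop the Kummer twists and consider one root. After a change of coordinate the point is $(x^m,x^e)$, with $e\le m<p$. If $e=m$, the stalk of $\mc D$ is that of $R\mc Hom(\mc S_m\otimes\mc S'_m,\mathbb C)$, and the map is an isomorphism.

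Let $e<m$. On the space $X_e$ of monic $\omega$, let $\mc L$ be the rank $e$ local system with fibres $H^1_c(\Aff^1,\mc L_\psi(F))$, where $F'=\omega$. Put $\mc E=\Sym^m(\mc L\otimes U)\otimes\Sym^m(\mc L^\vee\otimes U')$. Lemma \ref{braden} with $h=m-e-1$, together with Newton's identities, gives
\begin{equation}\label{expsum}
R\Gamma_c(X_m\times X_e,\Phi_m)\cong R\Gamma_c(X_e,\mc E)[m].
\end{equation}
The slice $X_m\times X_e$ is transverse to coordinate changes, because $P_e$ and the derivatives $(\epsilon\omega)'$ span all residues modulo $f$. So $!$-restriction of $\mc D$ to the slice is ordinary restriction shifted by $[2e-2m]$. Dilation contracts the slice to $(x^m,x^e)$. Dualizing \eqref{expsum} therefore gives
\[
\mc D_{(x^m,x^e)}\cong R\Gamma(X_e,\mc E^\vee).
\]
Apply the naturality in Lemma \ref{braden} to restriction to the diagonal. It shows that our map is induced by the Poincar\'e pairing of $\mc L$ with $\mc L^\vee$. Its image is thus the space of $GL_e$-invariants, which is the stalk of $\mc Q_m$.

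For $e\le1$ the sheaf $\mc E$ is constant, so this is the whole stalk of $\mc D$. For $e=2$ it is all of $\mc H^0\mc D$, since the geometric monodromy of cubic exponential sums contains $SL_2$ when $p\ge7$ \cite{Ka87}.

We obtain a map $\mc Q_m[m]\to\mc D[m]$ of perverse sheaves, which is an isomorphism where all $e_z\le1$. Its kernel is natural. If its support met $\ex=1$, it would contain a whole stratum of dimension $m-1$. The cone would then have a nonzero stalk in degree $-m$ there, contrary to the case $e\le2$. Now dualize.
\end{proof}

\subsection{Comparison with the model}\label{compare}
For families of perverse sheaves indexed by the degree, let $\mc W'*\mc W''$ be the $!$-direct image of $\mc W'\boxtimes\mc W''$ from the locus where $f'$ is coprime to $xg_\sigma f''$. Only the last factor may depend on $\sigma$. The map is affine and \'etale, so $*$ is exact in each variable. It is associative and preserves naturality.

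Let $j$ be the inclusion of the tame locus, and put $\mc C={}^p\mc H^0j_!j^*\Phi$. This family factorizes, so it is an algebra for $*$. By adjunction it has algebra maps to $\Phi$ and to $\mc B$. Through the first it acts on $\mc M$.

Call a natural $\mc C$-module $\mc P$ \emph{regular} if the action identifies $\mc C\boxtimes\mc P$ with the pullback of $\mc P$ on the open set where all roots of $f'$ are ordinary. The modules $\mc C,\mc B,\mc M$ are regular. So are kernels and cokernels of maps between regular modules. Call a natural perverse sheaf \emph{reduced} if its stalk vanishes at every point with an ordinary root. For reduced $\mc W$, the module $\mc C*\mc W$ is regular.

\begin{proof}[Proof of Proposition \ref{saves}]
The lowest nonzero member $\mc W$ of a regular module $\mc P$ is reduced. The kernel and cokernel of $\mc C*\mc W\to\mc P$ are regular and start in higher degree. By induction, in degrees up to $n$, the module $\mc P$ is an iterated extension of objects $(\mc C*\mc W)[i]$ with $\mc W$ reduced and $i\ge0$.

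Apply this to $\mc M$, and to the kernel and cokernel of $\mc C\to\mc B$. The last two vanish in degree $0$. They are supported where all $e_z\ge1$. The cokernel is moreover supported on the closed set where $\ex\ge2$ or some $m_z\ge p$. This condition persists when roots with $e_z\ge1$ are added, so it holds for all the reduced sheaves arising from the cokernel.

Now $\mc C*\mc W$ is an iterated extension of $\mc B*\mc W$, $\ker*\mc W$ and $(\operatorname{coker}*\mc W)[-1]$. Repeating, we find that $\mc M_n$ is an iterated extension of objects $(\mc B*\mc W)[i]$ with $\mc W$ reduced and $i\ge-a$. Here $a$ is the number of factors of $\mc W$ arising from the cokernel.

Stratify by the excess $\ex$ of the point $(f'',\omega)$ at which $\mc W$ is evaluated. Where the stalk is nonzero, all but $O(\Xi)$ roots have $e_z\ge2$, and
\begin{equation}\label{shift}
0\le a\le\ex/2+O(\Xi).
\end{equation}
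We give two estimates for such a stratum of $\mc B*\mc W$.

First, the total excess $\ex'$ is at least $\ex$. The locus of total excess $\ex'$ in $X_n\times\Aff^1\times(P_s\setminus0)$ has dimension at most $s+1-\ex'$. By Lemma \ref{natural}(ii) the stratum saves $\ex-O(\Xi)$.

Second, fix $\sigma$, $f''$ and the numbers $e_z$ at its roots. These choices form a space of dimension $O(|\ex|+\Xi)$. Put $D=\prod(x-z)^{e_z+v_z}$ and $I=\{F'\bmod f'':D\mid F\}$. Both $\deg D$ and the codimension of $I$ are $O(|\ex|+\Xi)$. Restrict $\mc W$ to the $\omega$ with the given $e_z$ and extend by zero. By Lemma \ref{natural}(iii), its Fourier transform in $\omega$ is supported on $I^\perp$.

Fourier inversion and Lemma \ref{natural}(ii) now let us replace $\mc W$ by the sheaves $\mc L_\psi(t_1)[\deg f'']$ with $t_1\in I^\perp$, at a cost of $O(|\ex|+\Xi)$ degrees. Since $p\nmid s$, the form $t_0+t_1$ satisfies the hypothesis of Lemma \ref{model}. Only constituents of $\mc B$ with at most $\ell(\lambda)$ rows contribute to the $\lambda$-part. So the stratum saves $(s-\ell(\lambda))/10-O(|\ex|+\Xi)$.

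Take the better of the two estimates and subtract \eqref{shift}. The result is at least $c(s-\ell(\lambda))-C\Xi$, whatever the value of $\ex$.
\end{proof}

\section{Equidistribution with a power saving}\label{equi}
Throughout, $k\ge2$. Lemma \ref{betti} in the appendix bounds the Betti numbers in Theorem \ref{van} by $k^{O(n)}$ when $\lambda,\mu$ are $k$-hooked.

\begin{lem}\label{schur}
Given $M',\epsilon>0$ there is $c_0>0$ such that the following holds for large $p$ and $N$. Let $\lambda,\mu$ be $k$-hooked of size at most $M'N$, with $k\le q^{c_0}$ and $\min(\ell(\lambda),\ell(\mu))\le(1-\epsilon)N$. Let $\deg g_1$, $\deg g_2$ and $||\lambda|-|\mu||$ be at most $c_0N$. Then
\[
\EE_N[\Delta^a\chi(g_1)\bar\chi(g_2)s_\lambda\bar s_\mu]=\gamma_a\EE_X[X(g_1)\bar X(g_2)s_\lambda\bar s_\mu]+O(q^{-c_0N}).
\]
\end{lem}
\begin{proof}
By \eqref{det} and \eqref{trace}, the error is a bounded multiple of
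\[
q^{-(|\lambda|+|\mu|)/2}\sum\mc S_\lambda(f_1)\mc S_\mu(f_2)\varpi(y_N),\quad\text{summed over}\quad\frac{\tilde g_1\tilde f_1}{\tilde g_2\tilde f_2}=1+\sum_{i\ge N}y_iT^{-i}\ne1 .
\]
If $\lambda,\mu$ are both constant, all degrees are less than $N$ and the sum is empty.

Suppose the ratio is a $p$th power $(\tilde h_1/\tilde h_2)^p$, with $h_1,h_2,T$ pairwise coprime. Then $\max\deg h_i\ge N/p$ and $h_i^p\mid g_if_i$, and either $f_i$ determines the other. There are $\ll q^{|\lambda|+2c_0N-(1-2/p)N}$ such pairs. Each summand is $k^{O(N)}$, so they are negligible.

Otherwise let $s$ be the least index prime to $p$ with $y_s\ne0$. Differentiating the ratio shows that $N\le s\ll N$. Fix the $y_i$ with $i<s$, in at most $q^{s/p}$ ways. Then $1+\sum_{i<s}y_iT^{-i}=\tilde h^p$ with $\deg h\le s/p$. Replace $g_2$ by $g_2h^p$, and multiply $g_1,g_2$ by powers of $T$ so that the total degrees agree and are at least $s$.

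The pairs are now the points of a variety $Z$ as in Theorem \ref{van}, with $\Xi\ll c_0N+N/p+1$. On it $\varpi(y_N)$ is proportional to some $\kappa(\mathrm{lc})$. The trace formula and Deligne's bound give a contribution at most $k^{O(N)}q^{-c\epsilon N+O(\Xi)}$, which suffices.
\end{proof}

Let $\int$ denote Haar integration on $U(N-1)\times U(N)$. For a class function $Q$ define a polynomial in $t,\bar t$ by
\[
Q^\sharp=\sum_{|\alpha|,|\beta|\le N/4}\Big(\int Q\,\overline{H_{\alpha,\beta}}\Big)H_{\alpha,\beta}.
\]
If $P$ has degree at most $N/4$ in each of $t$ and $\bar t$, where $t_\nu$ has degree $j$, orthonormality gives
\begin{equation}\label{sharp}
\EE_G[PQ^\sharp]=\int PQ .
\end{equation}
From now on $M\ge2$ is fixed, and constants may depend on it.

\begin{prop}\label{irr}
There is $c_1>0$ such that the following holds for large $p$ and $N$. Let $\lambda,\mu$ be $k$-hooked of size at most $MN$, with $k\le q^{c_1}$. Let $\deg g_1$, $\deg g_2$ and $||\lambda|-|\mu||$ be at most $c_1N$. For every irreducible constituent $Q$ of $s_\lambda\bar s_\mu$,
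\[
\EE_N[\chi(g_1)\bar\chi(g_2)Q]=\sum_{|a|\le C}\gamma_a\EE_X[X(g_1)\bar X(g_2)(\Delta^{-a}Q)^\sharp]+O(q^{-c_1N}).
\]
\end{prop}
\begin{proof}
The positive and negative parts of the highest weight of $Q$ are contained in $\lambda$ and $\mu$. Let $-a$ be the most frequent entry of its $U(N-1)$-component. The entries have absolute sum at most $2MN$, so this entry occurs $\gg N$ times and $a\ll1$.

Then $Q=\Delta^aH_{\alpha,\beta}$, where $\alpha,\beta$ are $O(k)$-hooked of size $O(N)$ and $\ell(\alpha)+\ell(\beta)\le(2-c)N$. Lemma \ref{schur} applies to each term of \eqref{koike}. After expansion in Schur functions there are at most $C^N$ terms. We obtain $\gamma_a\EE_X[X(g_1)\bar X(g_2)H_{\alpha,\beta}]$ with an acceptable error.

If $|\alpha|,|\beta|\le N/4$, this is the only nonzero term of the asserted sum. Otherwise that sum is zero, and our expression is negligible by Lemma \ref{euler} and \eqref{decay}.
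\end{proof}

\section{Sums of two squares and matrix integrals}\label{sums}
Let $N\le n\le MN$. Choose $\eta>0$ small in terms of $c_1$, and put $k=\lfloor q^{c_2}\rfloor$ with $c_2$ small in terms of $\eta$. Take $p$ and $N$ large, so that $k$ is large too. Put $y=N/k$ and $w_j=\min(1,\max(0,2-j/y))$, except that all $w_j=0$ if $k>N$. Set
\[
S^0(u)=\exp\Big(-\sum_\nu\frac{w_jt_\nu u^j}{2j}\Big),\qquad S=ES^0,\qquad R=A/S^0 .
\]
Thus $B=SR$. Let $S^\flat$ be the truncation of $S$ to degree $\eta N$, and put $B^\flat=S^\flat R$.

\subsection{Discarding large smooth divisors}
The next proof adapts ideas of Heath-Brown \cite{HB} and Harper \cite{Ha}.

\begin{lem}\label{tail}
We have $\sum_{n\le MN}\EE_N|B_n-B^\flat_n|^2\ll e^{-ck}\sqrt N+q^{-cN}$.
\end{lem}
\begin{proof}
The coefficients of $S^0$ and $R$ up to degree $MN$ are at most $C^N$. By \eqref{triv} we may therefore truncate $E$ to degree $\eta N/2$ throughout this proof. This settles the case $k>N$. Otherwise, by Parseval, it suffices to bound $\EE_{N,u}|EA-S^\flat R|^2$, where $u$ is also averaged over the unit circle.

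Put $y_i=2^{1-i}y$ for $i\ge0$. Write $\log S^0=\sum Z_i$, where $Z_i$ contains the terms with $y_i/2<j\le y_i$. Let
\[
J_i=\lceil\eta k(3/2)^i/32\rceil,\qquad S^\natural=E\prod_i\sum_{m<J_i}Z_i^m/m!.
\]
Then $\deg S^\natural\le\eta N$. Call $Z=\sum_{j\le Y}c_\nu t_\nu u^j$ a \emph{sum of length $Y$} if $Y\ge1$ and $c_\nu\ll1/Y$. We claim that for $mY\le N/10$,
\begin{equation}\label{mom}
\EE_{N,u}|D|^2|Z|^{2m}\ll\sqrt N\,(Cm)^m\qquad(D=EA\text{ or }S^\natural),
\end{equation}
and that the same holds for $D=S^\flat-S^\natural$ with an extra factor $k^{-ck}$.

Let $r=1-1/N$, and let $B(r)$ be the full random Euler product. Then $\EE_X|B(r)|^2\ll\sqrt N$. Under the probability measure with density proportional to $|B(r)|^2$, the $X(P)$ are independent with means $O(|P|^{-1/2})$ for $P\ne T$. By Hoeffding's inequality,
\[
Z^+=\frac CY\sum_{\deg f\le Y}\Lambda(f)X(f)q^{-\deg f/2}
\]
has $2m$th moment at most $(Cm)^m$ for this measure. As Dirichlet series, $S^\natural$ is majorized coefficientwise by $B$, and $Z$ by $Z^+$. Likewise $S^\flat-S^\natural$ is majorized by $B\sum_i(Z_i^+)^{J_i}/J_i!$. Orthogonality and Cauchy--Schwarz now prove the claims for these two polynomials.

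For $D=EA$, put $P=EZ^m$ and $P^*(u)=u^{\lfloor N/5\rfloor}\bar P(1/u)$. On the unit circle $|P^*|=|P|$ and $\operatorname{Re}(uA'/A)=(2N-1)/4$. Hence, for each $\chi$,
\[
\sum_nn\big(|(AP)_n|^2+|(AP^*)_n|^2\big)=\big(N-\tfrac12+\lfloor N/5\rfloor\big)\sum_n|(AP)_n|^2 .
\]
So the terms $n\le4N/5$ carry at least a quarter of $\sum_n(|(AP)_n|^2+|(AP^*)_n|^2)$. Orthogonality applies to these terms. It bounds their average by a constant times the random mean squares of $A(ru)P(ru)$ and $A(ru)P(u/r)$. The same majorants prove \eqref{mom}.

Next let $z$ run over the eigenvalues of $\Theta_1,\Theta_2$, and put $\varrho=\sum_z(1+y|1-uz|)^{-2}$. Summation by parts twice gives $\log|R(u)|\ll\varrho$ from above. For $k\le W\le N$, majorization by Fej\'er kernels gives $\varrho\le CW+|Z|$ with $Z$ a sum of length $N/W$. By \eqref{mom}, the set $\varrho>(C+1)W$ has $|D|^2$-measure $\ll\sqrt N\,W^{-cW}$. Since $\varrho\le2N$,
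\begin{equation}\label{Rmom}
\EE_{N,u}|D|^2|R|^4\ll\sqrt N\,e^{Ck},
\end{equation}
again with an extra factor $k^{-ck}$ for $D=S^\flat-S^\natural$. So we may replace $S^\flat$ by $S^\natural$.

If $|Z_i|\le J_i/10$ for all $i$, then $S^\natural R=EA(1+O(e^{-J_0}))$. By \eqref{mom} with $m=\lfloor N/10y_i\rfloor$, the remaining set has measure $\ll\sqrt N\,k^{-ck}$ for both weights $|EA|^2$ and $|S^\natural|^2$. Cauchy--Schwarz and \eqref{Rmom} finish the proof.
\end{proof}

\subsection{The evaluation of the main term}
For fixed $q$, call an error \emph{negligible} if its mean absolute value over $n/M\le N\le n$ is $o(n^{-1/2})$ as $n\to\infty$.

\begin{prop}\label{mainterm}
We have $\EE_N|B^\flat_n|^2=T(n;N)+O(q^{-c}n^{-1/2})$. For fixed $q$, up to a negligible error,
\[
\EE_N|B^\flat_n|^2=\frac{K_qG(N/n)+O(e^{-ck})}{\sqrt{\pi n}} .
\]
\end{prop}
\begin{proof}
Each monomial in $R_m$, for $m\le n$, has at most $M\min(k,N)$ factors $t_\nu$. So it involves only $Mk$-hooked Schur functions. Multiplication by $t_\nu$ or $\bar t_\nu$ sends an irreducible character to a signed sum of at most $N$ others. The coefficients of $R_m\bar R_{m'}$ in irreducible characters therefore have absolute sum $k^{O(N)}$.

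Expand $S^\flat$ as a sum over polynomials, which costs at most $N^2q^{\eta N}$. Proposition \ref{irr} gives
\begin{equation}\label{step1}
\EE_N|B_n^\flat|^2=\sum_{|a|\le C}\gamma_a\sum_{m,m'\le\eta N}\EE_X\big[S_m\bar S_{m'}(\Delta^{-a}R_{n-m}\bar R_{n-m'})^\sharp\big]+O(q^{-cN}).
\end{equation}

\emph{From Euler products to matrices.} Put $\xi^u_\nu=-w_ju^j/2$, and define
\[
\sum_{\alpha,\beta}\mathsf K_{\alpha,\beta}(u,v)s_\alpha(\xi)s_\beta(\zeta)=\EE_X[E(u)\bar E(v)\mathsf H(\xi+\xi^u,\zeta+\xi^v)],
\]
\[
H^*_{\alpha,\beta}=H_{\beta,\alpha}(t-\xi^v,\bar t-\xi^u).
\]
For every polynomial $Y$ in $t,\bar t$ we have
\begin{equation}\label{transfer}
\EE_X[S(u)\bar S(v)Y]=\sum_{\alpha,\beta}\mathsf K_{\alpha,\beta}(u,v)\,\EE_G[S^0(u)\bar S^0(v)H^*_{\alpha,\beta}Y].
\end{equation}
Indeed, for $Y=\mathsf H(\xi,\zeta)$, completing the square shows that the last expectation equals $s_\alpha(\xi)s_\beta(\zeta)\EE_G[S^0(u)\bar S^0(v)\mathsf H(\xi,\zeta)]$, and \eqref{transfer} follows. This also shows that for $Y=H_{\alpha',\beta'}$ only $\alpha\subset\alpha'$ and $\beta\subset\beta'$ contribute. The coefficients of those expectations needed in \eqref{step1} are at most $C^N$.

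We may thus restrict to $O(k)$-hooked $\alpha,\beta$. Give the term $u^iv^{i'}$ of $\mathsf K_{\alpha,\beta}$ the weight $w=i+i'+|\alpha|+|\beta|$. By Lemma \ref{euler} and \eqref{decay} its coefficient is $O(q^{-w/20})$. The terms with $w>\eta N/2$ contribute $k^{O(N)}q^{-c\eta N}$, and we drop them. To the others we apply \eqref{sharp}.

Expand the remaining sum $\sum\mathsf K_{\alpha,\beta}H^*_{\alpha,\beta}$ in the monomials $u^iv^{i'}t_\rho\bar t_{\rho'}/\sqrt{z_\rho z_{\rho'}}$. Those arising from weight $w$ have $i,i',|\rho|,|\rho'|\le w$, and their coefficients have absolute sum $\ll C^wq^{-w/20}$. In \eqref{step1}, each such monomial contributes
\begin{equation}\label{term}
\sum_a\frac{\gamma_a}{\sqrt{z_\rho z_{\rho'}}}\int\Delta^{-a}\,t_\rho A'_{n-i}\,\overline{t_{\rho'}A'_{n-i'}},\qquad A'_{n-i}=\sum_{m\le\eta N-i}S^0_mR_{n-i-m}.
\end{equation}

\emph{Bounding the terms.} Use the inner product given by $\EE_G$. Let $\Pi$ project onto the $s_\lambda$ whose two partitions have at most $N-1$ and $N$ rows. Then $\int P\bar Q=\langle\Pi P,Q\rangle$ for polynomials $P,Q$ in $t$. We claim that
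\begin{equation}\label{norms}
\|t_\rho A_{n-i}\|^2\ll C^{|\rho|}z_\rho n^{-1/2},\qquad\|t_\rho(A_{n-i}-A'_{n-i})\|^2\ll C^{|\rho|}z_\rho e^{-ck}n^{-1/2}.
\end{equation}
The coefficient of $t_\tau$ in $A_{|\tau|}$ is $(-1/2)^{\ell(\tau)}/z_\tau$. In $A_{n-i}-A'_{n-i}$ it is multiplied by a number in $[0,1]$, which vanishes unless the parts of $\tau$ up to $2y$ sum to more than $\eta N/2$. Also $z_{\tau\cup\rho}\le z_\tau z_\rho2^{\ell(\rho)+\ell'}$, where $\ell'$ counts the parts of $\tau$ that occur in $\rho$. By Rankin's trick both claims reduce to
\[
[u^{n-i}](1-u)^{-1/2}g(u)\ll C^{|\rho|}n^{-1/2},\qquad g(u)=\exp\sum_\nu\frac{(c_\nu-1)u^j}{4j}.
\]
Here $c_\nu$ has a factor $2$ if $\nu$ occurs in $\rho$, and a factor $e^{j/y}$ if $j\le2y$. This bound holds because $g$ has nonnegative coefficients, $g(1)\ll C^{|\rho|}$, and $mg_m\ll g(1)$.

By \eqref{norms} we may replace $A'$ by $A$ in \eqref{term}, with total error $O(e^{-ck}n^{-1/2})$. The terms of positive weight contribute $O(q^{-c}n^{-1/2})$. The term of weight zero is $\sum_a\gamma_a\int\Delta^{-a}|A_n|^2$. Multiplying both matrices by a scalar shows that only $a=0$ survives, giving $T(n;N)$. This proves the first assertion.

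\emph{Fixed $q$.} The sum over weights is dominated by a geometric series, so we may fix $i,i',\rho,\rho'$. For a polynomial $P$ in $t$, let $P^{\rm edge}$ be the part of its Schur expansion in which one partition has $N+O(1)$ rows. If $P$ is independent of $N$, then $\sum_N\|P^{\rm edge}\|^2\ll\|P\|^2$. For $a\ne0$, the integral in \eqref{term} involves only $(t_\rho A_{n-i})^{\rm edge}$, so it is negligible.

The adjoint of multiplication by $t_\nu$ is $j\,\partial/\partial t_\nu$. It sends $A_m$ to $-A_{m-j}/2$. By the Murnaghan--Nakayama rule, its commutator with $\Pi$ has norm at most $j$ and maps edge terms to edge terms, killing all others. We may therefore move the factors of $t_\rho$ and $t_{\rho'}$ across $\Pi$ one at a time, with negligible errors. By \eqref{Tlim}, up to a negligible error,
\[
\langle\Pi t_\rho A_{n-i},t_{\rho'}A_{n-i'}\rangle=\frac{G(N/n)}{\sqrt{\pi n}}\,1_{|\rho|-i=|\rho'|-i'}\,\EE_G\big[(t-\tfrac12)_\rho(\bar t-\tfrac12)_{\rho'}\big].
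\]
For large $N$, the factor multiplying $G(N/n)/\sqrt{\pi n}$ is obtained from $u^iv^{i'}t_\rho\bar t_{\rho'}$ as follows: substitute $(t+\xi^v,\bar t+\xi^u)$, take $\EE_G$, and average over $v=\bar u$ on the unit circle. This operation kills $\mathsf K_{\alpha,\beta}H^*_{\alpha,\beta}$ unless $\alpha=\beta=\varnothing$.

What remains is the mean of $\mathsf K_{\varnothing,\varnothing}(u,\bar u)$. As $N\to\infty$ this function tends to the following product, ordered by degree:
\[
|1-u/\sqrt q|^{-2}\prod_{\chi_2(P)=1}(1-|P|^{-1})^{-1}\prod_{\chi_2(P)=-1}(1-|P|^{-2})^{-1}\prod_P(1-|P|^{-1})^{1/2}.
\]
Its mean is $K_qL(q^{-1},\chi_2)^{1/2}=K_q$, since $L(u,\chi_2)=1$.
\end{proof}

\subsection{On Theorems \ref{main} and \ref{fixed}}
\begin{proof}[Proof of Theorem \ref{main}]
Take $M=3/(1-\delta)$. By \eqref{triv}, the terms $N'<N/2$ of \eqref{var} contribute $O(q^{-cN})$. For the others $n\le MN'$. If $c$ is small, the hypothesis $q\ge(\log n)^{1/c}$ gives $k\ge(\log n)^2$. The bound in Lemma \ref{tail} is then $O(1/qn)$. By Proposition \ref{mainterm},
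\[
\EE_{N'}|B_n|^2=T(n;N')+O(q^{-c}n^{-1/2}).
\]
Since $T(n;N')\le\|A_n\|^2\ll n^{-1/2}$, the terms $N'<N$ are absorbed in the error.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Lemma \ref{tail}, Proposition \ref{mainterm} and Cauchy--Schwarz give, for large $N'$,
\[
\sum_{N'\le n\le MN'}\sqrt n\,\Big|\EE_{N'}|B_n|^2-\EE_{N'}|B^\flat_n|^2\Big|\ll e^{-ck}N' .
\]
Insert this and the second part of Proposition \ref{mainterm} into \eqref{var}. The weights there sum to $1-q^{-N}$ and decay geometrically in $N-N'$. Also $G$ is continuous, as \eqref{Tlim} holds along every sequence. The theorem follows, since $k=\lfloor q^{c_2}\rfloor$.
\end{proof}

\subsection{On Theorem \ref{allp}}
\begin{proof}[Proof of Theorem \ref{allp}]
For $1\le j\le n$ we have $E_j\ll_nq^{-1/2}$. So, up to $O_n(q^{-1/2})$, the variance $V(n,h)$ equals $q^{-N}\sum_{\chi\ne1}|A_n|^2$, summed over level $N$. The missing trivial character would contribute a constant times $q^{n-N}$.

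Fix $p$ and let $q=p^e$. By \eqref{trace}, orthogonality, the trace formula and Lemma \ref{betti}, our expression has the form $\sum c_i\omega_i^e$. Here the $\omega_i$ are distinct, $\sum|c_i|\ll_n1$ uniformly in $p$, and $|\omega_i|\in p^{\mathbb Z/2}$ by Deligne's theorem. By \cite[Theorem 1.1]{GR} the sum tends to $T(n;N)$ as $e\to\infty$. So the terms with $|\omega_i|\ge1$ add up to exactly $T(n;N)$, and the rest are $O_n(q^{-1/2})$.
\end{proof}

\appendix
\section{Bounding Betti numbers}
We use the specialization method of Wan and Zhang \cite{WZ}.

\begin{lem}\label{betti}
Let $\lambda,\mu$ be $k$-hooked with $k\ge2$, and put $m=|\lambda|+|\mu|+1$. Let $\mc K=\mc S_\lambda\boxtimes\mc S_\mu\boxtimes\mc L_\kappa$ on $X_{|\lambda|}\times X_{|\mu|}\times\Aff^1$, the last factor being extended by zero. On every affine subspace, $\sum_i\dim H^i_c(\mc K)\le k^{O(m)}$, with an absolute constant.
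\end{lem}
\begin{proof}
Embed the product by the Segre map. Let $b_j$ and $\chi_j$ be $\dim H^j_c(\mc K)$ and the Euler characteristic on a generic linear section of dimension $j$.

On any linear section of dimension $j$ and the expected codimension, $H^i_c=0$ for $i<j$ by Artin vanishing. Artin vanishing in a one-parameter family shows that the $j$th direct image has no punctual sections, so $\dim H^j_c\le b_j$. By Deligne's weak Lefschetz theorem \cite[Appendix]{Ka93}, for $i>j$ the group $H^i_c$ is a quotient of $H^{i-2}_c$ of a generic hyperplane section. Hence $\dim H^{j+a}_c\le b_{j-a}$. In particular $b_j\le|\chi_j|+\sum_{i<j}b_i$, and it suffices to bound the $\chi_j$.

These are additive in $s_\lambda$ and $s_\mu$. A product of elementary symmetric functions $e_{n_i}$ corresponds to the direct image of a tame rank one sheaf from $\prod X_{n_i}\subset\prod\mathbb P^{n_i}$. The rank of the differential of the multiplication map is at least the number of distinct roots. So it has rank at most $r$ only on a locus of dimension at most $r$, and the same holds on each boundary stratum. The dimension count in Bertini's theorem then shows that generic sections are smooth and transverse to the boundary. With $H_i$ the hyperplane classes and $H=\sum H_i$, the Euler characteristic is
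\[
\int\Big(\frac H{1+H}\Big)^{m-j}\prod_i(1+H_i)^{n_i-\epsilon_i}.
\]
Here $\epsilon_i=1$ for Kummer factors, including the last, and $\epsilon_i=0$ otherwise.

Define a ring homomorphism $\vartheta$ by $\sum_n\vartheta(e_n)z^n=(1-z)^{\epsilon-1}\exp(yz/(1-z))$. Then
\[
\int H^a\prod(1+H_i)^{n_i-\epsilon_i}=a!\,[y^a]\prod\vartheta(e_{n_i}).
\]
The coefficients of $y^a$ in $\vartheta(e_n)$ and $\vartheta(h_n)$ are at most $2^n/a!$ in absolute value. By Giambelli's formula, $s_\lambda$ and $s_\mu$ are signed sums of $k^{O(m)}$ products of $O(k)$ functions $e_n$ or $h_n$. The multinomial theorem now gives $|\chi_j|\le k^{O(m)}$.
\end{proof}

\end{document}
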